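\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Large neighborhoods of non--fillable contact submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a contact $3$--manifold is glued from pieces of Stein fillable manifolds along homologically injective tori, then its standard neighborhoods of every size embed in one Stein fillable manifold. As a corollary, neither Giroux torsion nor algebraic torsion of positive order in a submanifold obstructs fillability, however large its neighborhood. For an arbitrary contact $3$--manifold, with a form adapted to an open book, we obtain an explicit size.
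\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\ker\alpha)$ be a closed cooriented contact manifold. On $\C$ write $\rho=\pi|w|^2$, $\vartheta=\arg(w)/2\pi$ and $\lambda_0=\rho\,d\vartheta$. Let $\D(a)$ be the closed disk of area $a$ and $P(a_1,\dots,a_m)=\D(a_1)\times\dots\times\D(a_m)$. The product $M\times P(a_1,\dots,a_m)$ will always carry the contact form $\alpha+\sum\rho_i\,d\vartheta_i$. It is the standard model for a neighborhood of $M$ as a contact submanifold with trivial normal bundle.

Small neighborhoods say nothing about the fillability of the ambient manifold. Indeed, Hern\'andez--Corbato, Mart\'in--Merch\'an and Presas showed that $M\times P(\varepsilon,\dots,\varepsilon)$ embeds in a Stein fillable manifold of the same dimension when $m$ is large and $\varepsilon$ is small \cite[Theorem 10]{HMP}. Their $\varepsilon$ comes from an $h$--principle and a neighborhood theorem, so it is not explicit.

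Large neighborhoods behave differently. If $M$ is overtwisted they obstruct fillability \cite{NP}, and in fact they are overtwisted \cite[Theorem 3.2]{CMP}. Explicit sizes for this were found by Nakamura and del Pino \cite{NdP}. At the other extreme, if $M$ bounds a Liouville domain $W$ then neighborhoods of all sizes embed in $\partial(W\times\D(1)^m)$. Between the two cases lie the tight manifolds without fillings, such as those with Giroux torsion \cite{Gay} or with algebraic torsion of positive order \cite{LW}. These are usually regarded as weaker forms of overtwistedness, so one may ask whether their large neighborhoods still obstruct fillability. We show that in general they do not.

\subsection{Statements of the results}

\begin{definition}\label{def:blocks}
A \emph{block decomposition} of a closed contact $3$--manifold $(M,\alpha)$ is a finite, possibly empty, family of disjoint tori with the following properties. Each torus has a collar $T^2\times[-\varepsilon,\varepsilon]$ on which $\alpha=p_1(t)\,dx_1+p_2(t)\,dx_2$. Each compact piece $B$ obtained by cutting along the tori is of one of two types.
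\begin{itemize}
\item A \emph{Stein block}: $(B,\ker\alpha)$ contact embeds in the boundary of a Stein domain $W$, and $H_1(T;\R)\to H_1(W;\R)$ is injective for each component $T$ of $\partial B$.
\item A \emph{toric solid torus}: $B=\R/\Z\times\D(\rho_0)$ with $\alpha=u(\rho)\,dx+v(\rho)\,d\vartheta$, where $v(\rho)>0$ for $\rho>0$, and the torus action on $B$ extends that of the collar. Its \emph{width} is the action $v(\rho_0)$ of a meridian.
\end{itemize}
\end{definition}

The domain $W$ depends on the block, and injectivity is required for one boundary torus at a time. The main result is the following:

\begin{theorem}\label{thm:infinite}
Suppose that $(M,\alpha)$ has a decomposition into Stein blocks. Then there is a closed Stein fillable contact $7$--manifold in which $M\times P(b,b)$ contact embeds for every $b>0$.
\end{theorem}

If solid tori are allowed, every closed contact $3$--manifold has a block decomposition for a suitable contact form. One factor of the polydisk must then be bounded, and the widths provide a bound that suffices:

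\begin{theorem}\label{thm:finite}
Suppose that $(M,\alpha)$ has a block decomposition whose toric solid tori all have width greater than $a$. Then there is a closed Stein fillable contact $9$--manifold in which $M\times P(a,b,b)$ contact embeds for every $b>0$.
\end{theorem}

Both statements come from a gluing result valid in any dimension, Theorem \ref{thm:gluing}. It also gives:

\begin{theorem}\label{thm:high}
For every $n\ge1$ there are infinitely many closed contact $(2n+1)$--manifolds $M$ with no strong symplectic filling and with the following property: all the neighborhoods $M\times P(b,b)$, $b>0$, contact embed in one Liouville fillable manifold of dimension $2n+5$.
\end{theorem}

The proofs have three steps. First, we join stabilizations of the fillings of the pieces by handles, so that the embeddings of adjacent pieces become isotopic on their overlaps. This produces an immersion of a large neighborhood. Next, we separate the sheets of the immersion with a function that is invariant under the Reeb flow. Finally, we check that the two types of block have the boundary behavior needed in the first step.

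Several ingredients are borrowed. The handles are those of Avdek \cite{Avdek} and Eliashberg \cite{Eli}. Removing double points by a shift in an extra factor is an idea of Guth \cite{Guth}. The treatment of solid tori combines Chekanov's suspension \cite{Chekanov} with a twist like those in \cite{EKP}. Cutting along pre--Lagrangian tori goes back to Colin's work on tightness \cite{Colin}.

\subsection{Applications}

\subsubsection{Obstructions to fillability}
For circle invariant structures the answer is complete.

\begin{corollary}\label{cor:invariant}
Let $\Sigma$ be a closed oriented surface and let $\ker\alpha$ be an $S^1$--invariant contact structure on $M=\Sigma\times S^1$. Then $M\times P(b,b)$ embeds in a Stein fillable $7$--manifold for every $b>0$ if and only if $M$ is tight.
\end{corollary}

This class contains the standard examples of tight non--fillable manifolds.

{\bf 1.} For every $k\ge1$, Latschev and Wendl \cite{LW} constructed tight invariant structures on $\Sigma\times S^1$ with algebraic torsion of order $k$ but not $k-1$. Hence no positive order of algebraic torsion suffices to bound the size of neighborhoods in Stein fillable manifolds.

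{\bf 2.} Take $\Sigma$ of genus two, with dividing set a large odd number of parallel copies of an essential separating curve. The resulting structures are tight and have arbitrarily large separating Giroux torsion, so they are not even weakly fillable \cite{GH}. Their neighborhoods of every size still embed in a Stein fillable manifold.

\subsubsection{An explicit size for every contact $3$--manifold}

\begin{corollary}\label{cor:openbook}
Every closed contact $3$--manifold $(M,\xi)$ has a supporting open book with the following property. Let $\alpha$ be a contact form for $\xi$ such that the binding components are the cores of disjoint toric solid tori of width greater than $a$. Then all the neighborhoods $M\times P(a,b,b)$, $b>0$, embed in one Stein fillable $9$--manifold.
\end{corollary}

Such forms always exist, since those of Thurston and Winkelnkemper \cite{TW} are toric near the binding. No condition is imposed on $\alpha$ outside the solid tori.

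The bound in Theorem \ref{thm:finite} cannot be improved by a factor greater than $2$. Consider the form $\cos r\,dx+2\pi r\sin r\,d\vartheta$ on $\R/\Z\times\{r\le4\}$ and set $A=2\pi\max_{[0,\pi]}r\sin r$. This region contains a toric solid torus of width $A$. Continue the curve of coefficients around the origin and close up with a second, wider, toric solid torus. The region between the solid tori can be cut into pieces that embed in $\partial D^*T^2$, and these are Stein blocks. Theorem \ref{thm:finite} therefore applies to the resulting closed manifold $M$ for all $a<A$. On the other hand, by \cite[Theorem 1.2]{NdP} the product of the disk $\{x=0,\ r\le\pi\}$ with rectangles of area $2A$ has overtwisted germ. So $M\times P(a,b,b)$ is overtwisted if $a,b>2A$.

\smallskip
These results suggest that large neighborhoods of $M$ embed in a Stein fillable manifold whenever $M$ has a contact form without contractible Reeb orbits. We do not prove this general statement: our method needs a first integral of the Reeb flow along which to cut.

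\section{Two exact embeddings become isotopic in a larger manifold}\label{sec:isotopic}

\subsection{Conventions}
A \emph{Liouville manifold} is the completion of a possibly disconnected Liouville domain. We call either of them \emph{Weinstein} if it is Weinstein up to Liouville homotopy. The boundary of a Weinstein domain is Stein fillable \cite{CE}. Cotangent bundles carry the form $p\,dq$.

An \emph{exact embedding} or \emph{immersion} $f\colon(X,\lambda)\to(V,\lambda_V)$ has codimension zero and is such that $f^*\lambda_V-\lambda$ is exact. Compact sources may have corners. Two exact embeddings are \emph{isotopic}, written $f\simeq g$, if they are joined by a smooth path of exact embeddings. When the source is compact, such a path is induced by a compactly supported Hamiltonian isotopy of the target.

The following form of the Alexander trick is well known. It is the reason why no upper bound on $b$ appears in our statements.

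\begin{lemma}\label{lem:alexander}
Let $D$ be a Liouville domain, or a product of Liouville domains, with skeleton $S$. Let $V$ be a Liouville manifold.
\begin{enumerate}
\item If $f$ is an exact embedding of a neighborhood of $S$ in $V$, there is an exact embedding $D\to V$ that is isotopic to $f$ near $S$.
\item Two exact embeddings $D\to V$ that are isotopic near $S$ are isotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_D^t$ and $Z_V^t$ be the Liouville flows. For $t\ge0$, the maps $f^t=Z_V^t\circ f\circ Z_D^{-t}$ are exact embeddings. For $t$ large, $f^t$ is defined on all of $D$ and depends only on the restriction of $f$ to a given neighborhood of $S$. Both claims follow.
\end{proof}

\subsection{Attaching handles}
We use the following construction of Avdek \cite{Avdek}; see also \cite{Eli}.

\begin{theorem}\label{thm:handle}
Let $Y_0$ and $(D,\lambda_D)$ be Liouville domains with $\dim Y_0=\dim D+2$. Suppose given two disjoint embeddings $D\to\partial Y_0$ that pull the Liouville form back to $\lambda_D$. Then one can attach along them a handle modeled on
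\[
\big(D\times[-1,1]\times[-\epsilon,\epsilon],\ \lambda_D+2p\,dq+q\,dp\big)
\]
to obtain a Liouville domain containing $Y_0$ as a subdomain. It is Weinstein if $Y_0$ and $D$ are.
\end{theorem}

The two copies of $D$ are identified with $D\times\{\pm1\}\times\{0\}$, and there $\partial_p$ is a multiple of the Reeb field. After corners are rounded, the handle still contains $D'\times[-1,1]\times\{0\}$ for a neighborhood $D'$ of the skeleton of $D$.

\begin{lemma}\label{lem:amalgam}
Let $V_0,V_1$ be Liouville manifolds and $D_1,\dots,D_r$ Liouville domains. Let $\iota_{i,e}\colon D_e\to V_i$ be exact embeddings, whose images may overlap. Then there are a Liouville manifold $Y$ and exact embeddings $\kappa_i\colon V_i\times\C\to Y$ with the following property. For every $b>0$ and all $z_1,\dots,z_r\in\C$ such that the disks $z_e+\D(b)$ are disjoint, the two embeddings
\[
J_i\colon\bigsqcup_e D_e\times\D(b)\to Y,\qquad J_i(x,w)=\kappa_i(\iota_{i,e}(x),z_e+w),\qquad i=0,1,
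\]
are isotopic. If the $V_i$ and the $D_e$ are Weinstein, so is $Y$.
\end{lemma}

\begin{proof}
Write $V_i$ as the completion of a domain $W_i$ that contains all the images in its interior. Write $\iota_{i,e}^*\lambda_{V_i}=\lambda_{D_e}+dk_{i,e}$. Let $Y_0$ be $(W_0\sqcup W_1)\times\D(c)$ with its corners rounded. On $W_i\times\partial\D(c)$ the Liouville form is $\lambda_{V_i}+c\,d\vartheta$. For $\tau\in[0,1]$ consider
\[
j^\tau_{i,e}\colon D_e\to W_i\times\partial\D(c),\qquad
x\mapsto\Big(\iota_{i,e}(x),\ \vartheta=\frac er-\frac{\tau\,k_{i,e}(x)}{c}\Big).
\]
If $c$ is large, these embeddings are pairwise disjoint for each $\tau$. Moreover $j^1_{i,e}$ pulls the form back to $\lambda_{D_e}$. For each $e$, attach a handle along $j^1_{0,e}$ and $j^1_{1,e}$, and let $Y$ be the completion of the result. The Liouville flow extends the inclusion of $Y_0$ to embeddings $\kappa_i\colon V_i\times\C\to Y$.

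By Lemma \ref{lem:alexander}, it is enough to show that the germs of $J_0$ and $J_1$ along $\bigsqcup D_e'\times\{0\}$ are isotopic. We first move this codimension two submanifold, in four stages:
\begin{itemize}
\item in $V_0\times\C$, move each $z_e$ to the point $\vartheta=e/r$ of $\partial\D(c)$, keeping the points distinct;
\item follow $j^\tau_{0,e}$ from $\tau=0$ to $\tau=1$;
\item cross the handles through the slices $D_e'\times\{q\}\times\{0\}$;
\item perform the first two stages backwards in $V_1\times\C$.
\end{itemize}
At all times the components are disjoint, and the Liouville form pulls back to $\lambda_{D_e}$ plus an exact form. The symplectic normal bundle is framed by a constant vector of $\C$ in the first stage, by $\partial_\vartheta$ in the second, and by $\partial_p$ in the third. Consecutive framings are homotopic, so the isotopy carries the framing of $J_0$ to that of $J_1$.

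The parametric symplectic neighborhood theorem now gives a path of germs of symplectic embeddings from $J_0$ to $J_1$. They are exact because they are exact on $\bigsqcup D_e'\times\{0\}$.
\end{proof}

\section{Compatible embeddings can be glued}\label{sec:gluing}

\begin{definition}\label{def:compatible}
Two exact embeddings $f_i\colon C\to V_i$, $i=0,1$, in Liouville manifolds are \emph{compatible} if there are a Liouville domain $D$ and exact embeddings $g\colon C\to D$ and $\iota_i\colon D\to V_i$ such that $f_i\simeq\iota_i\circ g$.
\end{definition}

Let $(M,\alpha)$ be a closed contact manifold of any dimension. Let $s\colon M\to[0,1]$ be invariant under the Reeb flow, with $1/3$ and $2/3$ as regular values. Fix $\eta>0$ and let $(X,\lambda)$ be either of the exact symplectic manifolds
\[
\big([1,1+\eta]\times M,\ h\alpha\big),\qquad
\big([1,1+\eta]\times M\times\D(a'),\ h\alpha+\lambda_0\big),
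\]
where $h$ is the first coordinate. Put $X_0=\{s\le2/3\}$ and $X_1=\{s\ge1/3\}$. Let $C_1,\dots,C_r$ be the components of $X_0\cap X_1$.

\begin{theorem}\label{thm:gluing}
Suppose that there are exact embeddings $f_i\colon X_i\to V_i$ in Liouville manifolds whose restrictions to each $C_e$ are compatible. Then there is a closed Liouville fillable contact manifold $N$ of dimension $\dim X+3$ such that, for every $b>0$, the manifold
\[
M\times P(b,b),\qquad\text{respectively}\qquad M\times P\big(a'/(1+\eta),b,b\big),
\]
contact embeds in $N$. If the $V_i$ and the domains in Definition \ref{def:compatible} are Weinstein, then $N$ is Stein fillable.
\end{theorem}

\begin{proof}
Let $D_e,g_e,\iota_{i,e}$ be the compatibility data on $C_e$. Let $Y$ and $\kappa_i$ be given by Lemma \ref{lem:amalgam}, and write $Y$ as the completion of a domain $Y_1$. Define $N$ as the boundary of $Y_1\times\D(1)$ with rounded corners. It does not depend on $b$.

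Every compact subset of $(Y\times\R,\lambda_Y+dz)$ contact embeds in $N$. Indeed, the contact flow $(Z_Y^{-t},e^{-t}z)$ moves it into the product of a small neighborhood of the skeleton with a short interval, and this lies in $Y_1\times\partial\D(1)$. Fix $b$ and set $b'=(1+\eta)b$.

\smallskip
\emph{Step 1: there is an exact immersion $F\colon X\times\D(b')\to Y$ that is injective on each $X_i\times\D(b')$.}
Let $G_i=\kappa_i\circ(f_i\times\id)$ and $O=\bigsqcup C_e\times\D(b')$. Choose $z_e\in\C$ such that the disks $z_e+\D(b')$ are disjoint.

For fixed $i$ the sets $f_i(C_e)$ are disjoint. So translating the $e$--th component by $\tau z_e$, $\tau\in[0,1]$, is an isotopy of $G_i|_O$. At the end the components lie over disjoint disks, and we can run all the isotopies $f_i|_{C_e}\simeq\iota_{i,e}\circ g_e$ at once. Thus $G_i|_O\simeq J_i\circ\bigsqcup(g_e\times\id)$. By Lemma \ref{lem:amalgam}, there is a compactly supported Hamiltonian diffeomorphism $\varphi$ of $Y$ with $\varphi\circ G_1=G_0$ on $O$. The maps $G_0$ and $\varphi\circ G_1$ glue to a symplectic immersion $F$.

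On $X_i\times\D(b')$ we have $F^*\lambda_Y=\lambda+\lambda_0+dk_i$, and $k_0-k_1$ is constant on each component of $O$. Compose $\varphi$ with the time one map of a compactly supported Hamiltonian that is locally constant near $G_0(O)$. This does not move $G_0(O)$, and it changes $k_1$ on each component of $O$ by a constant of our choice. We can therefore assume that $k_0=k_1$ on $O$. Then $F^*\lambda_Y=\lambda+\lambda_0+dk$ for a global function $k$.

\smallskip
\emph{Step 2: for every $L>0$, the manifold $(X\times\D(b')\times[-L,L],\ \lambda+\lambda_0+dz)$ contact embeds in $Y\times\R$.}
Since $ds$ vanishes on the Reeb field, there is a vector field $v_0$ on $M$ with $\alpha(v_0)=0$ and $i_{v_0}d\alpha=-ds$. The field $v=v_0/h$ on $X$ satisfies
\[
\lambda(v)=0,\qquad i_vd\lambda=-ds.
\]
It is tangent to the closed factor $M$, so its flow $\psi_t$ preserves $X$ for all time. This is the point where the invariance of $s$ is essential. We have $s\circ\psi_t=s$ and $\psi_t^*\lambda=\lambda-t\,ds$. Therefore
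\[
E_t(x,w,z)=\Big(F(\psi_t(x),w),\ z+t\,s(x)-k(\psi_t(x),w)\Big)
\]
pulls $\lambda_Y+dz$ back to $\lambda+\lambda_0+dz$. In particular it is an immersion.

Take $t>6(L+\max|k|)$ and suppose that $E_t(x,w,z)=E_t(x',w',z')$. The last coordinate gives $|s(x)-s(x')|<1/3$. So $\psi_t(x)$ and $\psi_t(x')$ lie in the same $X_i$. By Step 1, $x=x'$ and $w=w'$, and then $z=z'$. Hence $E_t$ is an embedding.

\smallskip
\emph{Step 3: the manifold of Step 2 contains the required neighborhood.}
Divide the coordinate of each disk factor by $\sqrt h$ and put $y=1/h$. The contact form becomes $h\big(\alpha+\sum\lambda_0+y\,dz\big)$. In the new coordinates the manifold contains the product of $M$, the disk factors with their areas divided by $1+\eta$, and the rectangle $\Pi=[(1+\eta)^{-1},1]\times[-L,L]$.

For $L$ large there is an embedding $j\colon\D(b)\to\Pi$ with $j^*(y\,dz)=\lambda_0+dH$. Let $\Phi$ be the Reeb flow of $\alpha$. As in \cite[Lemma 17]{HMP}, the map $(x,w)\mapsto(\Phi_{-H(w)}(x),j(w))$ pulls $\alpha+y\,dz$ back to $\alpha+\lambda_0$. Its product with the identity of the other disk factors is the desired embedding.
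\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Massot, Niederkr\"uger and Wendl \cite[Theorem E and Section 10]{MNW} construct a closed $(2n-1)$--manifold $Q$ with $1$--forms $\alpha_\pm$ such that
\[
\alpha_k=\frac{1+\cos k\sigma}{2}\,\alpha_++\frac{1-\cos k\sigma}{2}\,\alpha_-+\sin k\sigma\,dt,\qquad k\ge1,
\]
define pairwise non--contactomorphic contact structures on $M=(\R/2\pi\Z)^2\times Q$. For $k=1$ the structure bounds a Liouville domain $W$. For $k\ge2$ it has no strong filling.

On a level set of $\sigma$ the form $d\alpha_k$ is pulled back from $Q$, so its $n$--th power vanishes. Thus $d\sigma\wedge(d\alpha_k)^n=0$, which means that $\sigma$ is invariant under the Reeb flow. Put $s=(1+\cos2k\sigma)/2$.

The covering $\sigma\mapsto k\sigma$ induces an exact immersion of $X=[1,2]\times M$ in the completion $\widehat W$. It is injective on each component of $X_0$ and of $X_1$, because there $\sigma$ ranges over an interval of length less than $\pi/k$. Let $V_i$ consist of one copy of $\widehat W$ for each component of $X_i$. On each $C_e$ the two embeddings are the same map to $\widehat W$. They are therefore compatible, with $D$ a large Liouville domain in $\widehat W$. Theorem \ref{thm:gluing} applies.
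\end{proof}

\section{Blocks are compatible with their collars}\label{sec:blocks}

Consider a collar $T^2\times[-\varepsilon,\varepsilon]$ with $\alpha=p(t)\cdot dx$. The contact condition says that the argument of $p(t)\in\R^2\setminus\{0\}$ has non--zero derivative. If $\varepsilon$ is small, it follows that
\begin{equation}\label{eq:chart}
g\colon\R^+\times T^2\times[-\varepsilon,\varepsilon]\to T^*T^2,\qquad g(h,x,t)=(x,h\,p(t))
\end{equation}
is an exact embedding. In this chart, the embedding of an adjacent block is defined near a non--exact Lagrangian torus. We have to extend it, up to isotopy, to a Liouville domain in $T^*T^2$.

\subsection{Stein blocks}

\begin{lemma}\label{lem:stein}
Let $f$ be an exact embedding of a neighborhood of $T=T^2\times\{p_0\}\subset T^*T^2$ in a Liouville manifold $V$. Suppose that $f_*\colon H_1(T;\R)\to H_1(V;\R)$ is injective. Then for every $R>|p_0|$ there is an exact embedding $\iota\colon\{|p|\le R\}\to V$ that is isotopic to $f$ near $T$.
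\end{lemma}

\begin{proof}
Choose a closed $1$--form $\gamma$ on $V$ with $f^*[\gamma]=[p_0\cdot dx]$. We can take it to be pulled back from the contact boundary on the cylindrical end. Its symplectically dual vector field is then complete, since the derivative of the symplectization coordinate $h$ along it is bounded. Its flow $\chi_t$ satisfies $\chi_t^*\lambda_V=\lambda_V+t\gamma$ modulo exact forms. The translation $\tau_t(x,p)=(x,p+tp_0)$ satisfies $\tau_t^*(p\cdot dx)=p\cdot dx+t\,p_0\cdot dx$.

It follows that $f'=\chi_{-1}\circ f\circ\tau_1$ is an exact embedding of a neighborhood of the zero section. By Lemma \ref{lem:alexander}, there is an exact embedding $\iota$ of $\{|p|\le R\}$ that is isotopic to $f'$ near the zero section. In particular $\iota^*[\gamma]=[p_0\cdot dx]$. Near $T$ we obtain
\[
f=\chi_1\circ f'\circ\tau_{-1}\simeq\chi_1\circ\iota\circ\tau_{-1}\simeq\iota .
\]
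The last isotopy is $\chi_t\circ\iota\circ\tau_{-t}$. Both isotopies are exact because the contributions of $\chi$ and $\tau$ cancel in cohomology.
\end{proof}

\subsection{Toric solid tori}
A circle of area $A$ in $\C$ cannot be deformed to an exact embedded circle, so Lemma \ref{lem:stein} fails for a solid torus. It becomes true after taking the product with a disk of area less than $A$. Use coordinates $(\theta,p)\in\R/\Z\times\R$ on $T^*S^1$.

\begin{lemma}\label{lem:solid}
There is an exact embedding $\iota\colon T^*S^1\times\C\to\C^2$ whose restriction to the region $\{\pi|w|^2<p\}$ is isotopic to
\[
f(\theta,p,w)=\big(\sqrt{p/\pi}\,e^{2\pi i\theta},\ w\big).
\]
\end{lemma}

\begin{proof}
Let $S^1$ act on $T^*S^1\times\C$ by translating $\theta$, and on $\C^2$ with weights $(1,-1)$. The moment maps are $p$ and $\mu=\pi|z_1|^2-\pi|z_2|^2$. Define
\begin{align*}
\sigma(\theta,p,w)&=\big(\theta,\ p-\pi|w|^2,\ e^{2\pi i\theta}w\big),\\
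\nu(\theta,p,w)&=\big(\sqrt{p/\pi+|w|^2}\,e^{2\pi i\theta},\ e^{-2\pi i\theta}w\big)\qquad(p>0).
\end{align*}
Both maps preserve the Liouville forms. The map $\sigma$ is an automorphism of $T^*S^1\times\C$ that sends $\{\pi|w|^2<p\}$ onto $\{p>0\}$. The map $\nu$ is an equivariant diffeomorphism from $\{p>0\}$ onto $\{\mu>0\}$. Moreover $f=\nu\circ\sigma$. It is therefore enough to find an exact embedding $\zeta\colon T^*S^1\times\C\to\C^2$ that is isotopic to $\nu$ on $\{p>0\}$, and to put $\iota=\zeta\circ\sigma$.

Identify $T^*S^1\times\C$ with $T^*(S^1\times\R)$. Let $\zeta$ be the cotangent lift of the open embedding
\[
S^1\times\R\to\R^2,\qquad(\theta,u)\mapsto e^u(\cos2\pi\theta,\sin2\pi\theta),
\]
followed by a linear symplectomorphism $T^*\R^2\cong\C^2$ that turns the rotations into the action with weights $(1,-1)$. Then $\zeta$ is exact and equivariant, and $\mu\circ\zeta=p$. Its image misses only the cotangent fiber over the origin, on which $\mu=0$. So $\zeta$ also maps $\{p>0\}$ onto $\{\mu>0\}$.

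The composition $\nu^{-1}\circ\zeta$ is an equivariant symplectomorphism of $\{p>0\}$ that preserves $p$. Any such map is exact, and has the form
\[
(\theta,p,w)\mapsto\big(\theta+\beta(p,w),\ p,\ k_p(w)\big)
\]
for a family $(k_p)_{p>0}$ of symplectomorphisms of $\C$ and a real function $\beta$. Conversely, given any smooth family $(k_p)$, this map is symplectic precisely when $d_w\beta=-k_p^*(i_{Y_p}d\lambda_0)$, where $Y_p=(\partial_pk_p)\circ k_p^{-1}$. The right hand side is a closed form on $\C$. Hence $\beta$ exists and is determined by the arbitrary function $\beta(p,0)$.

Now deform $\beta(p,0)$ to zero. Then deform $(k_p)$ to the constant family $k_1$ through the families $(k_{p^\tau})$, $\tau\in[0,1]$. Finally deform $k_1$ to the identity, using that the symplectomorphism group of $\C$ is connected. This joins $\nu^{-1}\circ\zeta$ to the identity through exact symplectomorphisms.
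\end{proof}

\subsection{Proof of Theorems \ref{thm:infinite} and \ref{thm:finite}}
Shrink the collars so that they are disjoint and each map \eqref{eq:chart} is an embedding. Call the tori $T^2\times\{\pm\varepsilon/2\}$ \emph{interfaces}. Each of them lies in the interior of a block and is parallel to a boundary component.

For small $\delta>0$, choose $s\colon M\to[0,1]$ as follows. It vanishes outside the collars and depends only on $t$ inside them. It equals $1$ for $|t|\le\varepsilon/2-\delta$, equals $0$ for $|t|\ge\varepsilon/2+\delta$, and has non--zero derivative in between. The Reeb field is tangent to the tori of the collars, so $s$ is invariant. Each component of $\{s\le2/3\}$ lies in a block, and each component of $\{s\ge1/3\}$ lies in a collar. Each component of their intersection lies in the $\delta$--neighborhood of an interface.

\smallskip
For Theorem \ref{thm:infinite}, take $X=[1,1+\eta]\times M$. A contact embedding of a block $B$ in $\partial W$ lifts to an exact embedding of $(\R^+\times B,h\alpha)$ in $\widehat W$. These maps define $f_0\colon X_0\to V_0$, where $V_0$ is the disjoint union of the manifolds $\widehat W$, one for each block. The charts \eqref{eq:chart} define $f_1\colon X_1\to V_1$, where $V_1$ consists of one copy of $T^*T^2$ for each collar.

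Let $T$ be an interface. Apply Lemma \ref{lem:stein} to $f_0\circ g^{-1}$ near $g(\{1\}\times T)$. We obtain a disk bundle $D\subset T^*T^2$ and an exact embedding $\iota_0\colon D\to V_0$ with $f_0\simeq\iota_0\circ g$ near $\{1\}\times T$. Also $f_1=\iota_1\circ g$, where $\iota_1$ is the inclusion. These data do not depend on $\delta$ or $\eta$. So for $\delta$ and $\eta$ small, $f_0$ and $f_1$ are compatible on every $C_e$. All the domains involved are Weinstein, and Theorem \ref{thm:gluing} gives Theorem \ref{thm:infinite}.

\smallskip
For Theorem \ref{thm:finite}, choose $a'>a$ smaller than all the widths. Choose $\varepsilon$ so small that, in each solid torus, a meridian of the interface has action greater than $a'$. Take $X=[1,1+\eta]\times M\times\D(a')$.

On Stein blocks and on collars, use the previous embeddings multiplied by the inclusion $\D(a')\subset\C$. They remain compatible: take for $D$ a large ball bundle in $T^*T^2\times\C$, and apply Lemma \ref{lem:stein} with $R$ so large that $D\subset\{|p|\le R\}\times\C$.

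On a toric solid torus, use the exact embedding
\[
(h,x,\rho,\vartheta,w)\mapsto\Big(x,\ h\,u(\rho),\ \sqrt{h\,v(\rho)/\pi}\,e^{2\pi i\vartheta},\ w\Big)\in T^*S^1\times\C^2 .
\]
It is smooth along the core because $v(0)=0$ and $v'(0)>0$. It is injective because the argument of $(u,v)$ is strictly monotone and lies in $[0,\pi]$. Up to an automorphism of $T^2$, in the chart $g\times\id$ this embedding is $\id_{T^*S^1}\times f$, with $f$ as in Lemma \ref{lem:solid}. For $\delta$ small we have $\pi|w|^2\le a'<p$ on the corresponding $C_e$. By Lemma \ref{lem:solid}, the embedding is isotopic there to $\id_{T^*S^1}\times\iota$, which is defined on all of $T^*T^2\times\C$. So it is compatible with the embedding of the collar, again through a large ball bundle.

Finally, take $\eta$ so small that $a'/(1+\eta)\ge a$ as well, and apply Theorem \ref{thm:gluing}. \qed

\section{Construction of block decompositions}

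\subsection{Proof of Corollary \ref{cor:invariant}}
If $M$ is overtwisted, so is $M\times P(b,b)$ for $b$ large \cite[Theorem 3.2]{CMP}. Stein fillable manifolds are tight \cite{BEM,Nie}, so there is no embedding.

Suppose now that $M$ is tight. The conclusion does not depend on the contact form: for $u\colon M\to\R^+$, the map $(x,w)\mapsto(x,w/\sqrt{u(x)})$ embeds each neighborhood for $u\alpha$ in some neighborhood for $\alpha$. Write $\alpha=f\,dt+\beta$, with $f$ and $\beta$ defined on $\Sigma$. The dividing set $\Gamma=\{f=0\}$ is a non--empty union of circles. By Giroux's criterion \cite[Proposition 4.1]{Gir01}, either $\Sigma=S^2$ and $\Gamma$ is connected, or no component of $\Sigma\setminus\Gamma$ is a disk. In the first case $M$ is the Stein fillable $S^2\times S^1$, which is a single Stein block.

In the second case, near each component of $\Gamma$ there are coordinates $(x,y)$ in which the contact structure is $\ker(dx+y\,dt)$. Cut along the tori $y=\pm y_0$, with $y_0$ small. The piece between them embeds in $\partial D^*T^2$ and is a Stein block.

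The remaining pieces are $(S\times S^1,\ker(\lambda\pm dt))$, where $d\lambda$ is an area form and $S$ is not a disk. If $\partial S$ is connected then $S$ has positive genus, and we also cut along $c\times S^1$ for a non--separating circle $c$. Near $c$ we can write $\lambda=(y+\mathrm{const})\,dx+dk$. Absorbing $k$ in $t$ gives a collar as in Definition \ref{def:blocks}.

Now every $S$ has at least two boundary circles, so each of them is non--zero in $H_1(S;\R)$. Attach long enough collars to $(S,\lambda)$ to obtain a Liouville surface $S'$. Then $S\times S^1$ embeds in the boundary of the Weinstein domain $S'\times D^*S^1$, and each of its boundary tori injects in homology. Choose a contact form on $M$ that agrees with the above normal forms near the cutting tori, and apply Theorem \ref{thm:infinite}. \qed

\subsection{Proof of Corollary \ref{cor:openbook}}
Take a supporting open book \cite{Gir02}. Stabilize it positively along a boundary parallel arc at each binding component $K_i$. This adds to the binding a meridian $K_i'$ of $K_i$, which bounds a disk $\Delta_i$ meeting the rest of the binding once.

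On the complement of the new binding, let $\theta$ be the cohomology class of the fibration and let $\delta_i$ be the intersection number with $\Delta_i$. On the torus around $K_i$, the class $\theta$ is non--zero on the meridian, whereas $\delta_i$ vanishes on the meridian but not on a longitude. On the torus around $K_i'$, the class $\theta$ is non--zero on the longitude cut out by $\Delta_i$, whereas $\delta_i$ vanishes on that longitude but not on the meridian. So each of these tori injects in the real first homology of the binding complement.

Let $S$ be the new page and $\phi$ the new monodromy. Choose Liouville forms $\lambda_t$ on the completion $\widehat S$, equal to $r\,dx$ on the ends, with $\lambda_{t+1}=\phi^*\lambda_t$. Let $E$ be the mapping torus of $\phi$ on $\widehat S$. On $E\times\R$ the form $\lambda_t+y\,dt$ is a Liouville form. Its Liouville field is
\[
Z_t+\big(y+\dot\lambda_t(Z_t)\big)\partial_y,
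\]
where $Z_t$ is the Liouville field of $\lambda_t$. On the ends this is $r\partial_r+y\partial_y$.

For $K$ large, the mapping torus of $S$ times $[-K,K]$, with a collar added and corners rounded, is thus a Liouville domain $W$. It is the total space of a bordered Lefschetz fibration over the annulus without critical points, and so it is Weinstein \cite{LVW}. The part $\partial W\cap\{y>0\}$ is precisely the binding complement in the model of Thurston and Winkelnkemper \cite{TW}, and its inclusion in $W$ is a homotopy equivalence.

Shrink the given solid tori slightly, so that their boundaries have collars and their widths are still greater than $a$. We have shown that their complement is a Stein block. Theorem \ref{thm:finite} concludes the proof. \qed

\end{document}
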